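# Slope Numbers of Complete Multipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study straight-line drawings of dense graphs with few distinct slopes. We prove that for all large $k$ and all even $m$, the complete $k$-partite graph with classes of size $m$ has slope number exactly $km-\frac m2=(1+\frac1{2k-2})\Delta$. This gives a negative answer to the question of Dujmović, Suderman and Wood whether $\Delta+o(\Delta)$ slopes suffice for complete multipartite graphs. The proof shows that an almost complete $n$-vertex graph can be drawn with about $n$ slopes only on an affinely regular polygon and its center. We also determine the slope number of $K_{a,b}$ for $b\ge4a^2$, and we lower the bound for interval graphs from $O(\Delta^2)$ to $\Delta^{1+o(1)}$.

## 1 Introduction

A *drawing* of a graph $G$ places its vertices at distinct points of the plane and represents each edge by a segment that contains no vertex other than its ends. Edges may cross. The *slope number* $\mathrm{sn}(G)$ is the least number of distinct edge slopes in a drawing of $G$. A drawing is *convex* if its vertices are the corners of a convex polygon. We write $\Delta$ for the maximum degree and $K_{k\times m}$ for the complete $k$-partite graph with all classes of size $m$.

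The edges at a corner of the convex hull have distinct slopes. Hence $\mathrm{sn}(G)$ is at least the minimum degree, and a convex drawing needs at least $\Delta$ slopes. Label the corners of a regular $N$-gon cyclically by $\mathbb Z_N$. Two chords $xy$ and $x'y'$ are parallel exactly when $x+y=x'+y'$, so every $n$-vertex graph has a convex drawing with at most $n$ slopes.

### 1.1 Results

Dujmović, Suderman and Wood [4, Open Problem 4] asked whether every complete multipartite graph has a drawing, or even a convex drawing, with $\Delta+o(\Delta)$ slopes. They showed that $\Delta$ slopes suffice for complete bipartite graphs and for an infinite family of graphs with more classes. Our main result (Theorem 7) answers both versions of the question in the negative. For every sufficiently large $k$ and every even $m$, we have $\mathrm{sn}(K_{k\times m})=\Delta+\frac m2$. For fixed $k$, this exceeds $\Delta$ by a constant fraction.

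The lower bound rests on a structure theorem (Theorem 1). If the minimum degree and the number of slopes are both close to $n$, then, up to an affine map, all vertices but at most one are corners of a regular polygon with about $n$ corners.

We also make partial progress on two other problems from [4]. Open Problem 3 asks for $\mathrm{sn}(K_{a,b})$. The bounds proved there for $a\le b$ are
$$\tfrac12(a+b-1)\le \mathrm{sn}(K_{a,b})\le\min\{b,\lceil b/2\rceil+a-1\}.$$
We show that the upper bound is exact when $b\ge4a^2$ (Theorem 8). Open Problem 5 asks whether interval graphs can be drawn with $O(\Delta)$ slopes. We improve the bound $\frac12\Delta(\Delta+1)+1$ of [4] to $\Delta\cdot2^{O(\sqrt{\log\Delta})}$ (Proposition 9).

### 1.2 Related Results: Slope Number

The parameter goes back to Wade and Chu [16], who proved $\mathrm{sn}(K_n)=n$ for $n\ge3$. This also follows from earlier work of Jamison [10]. Most later research concerns sparse graphs. Barát, Matoušek and Wood [1] and Pach and Pálvölgyi [13] proved that the slope number is unbounded already for $\Delta=5$, while Mukkamala and Pálvölgyi [12] drew all cubic graphs with four slopes. The lower bounds in [1, 13] come from counting graphs, so they do not apply to a specific graph such as $K_{k\times m}$.

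### 1.3 Related Results: Few Directions

Ungar [15] proved that $n$ non-collinear points determine at least $n-1$ directions. We use the same rotating-projection method, which is due to Goodman and Pollack [8]. Jamison [10] showed that $n$ points with no three collinear and exactly $n$ directions form an affinely regular polygon. Pilatte [14] treated $n+1$ directions. Elekes [5] studied sets with $O(n)$ directions when many of the points are known to lie on a curve of bounded degree.

Green and Tao [9] described the sets with $O(n)$ ordinary lines. We borrow their idea of finding triangular grids and placing them on a curve by Chasles's theorem. In our setting a constant fraction of all pairs is unconstrained, so the grids may have bounded size, and the main work is to show that they share one curve. A recent preprint [3] obtains cubic curves from quadratically many collinear triples, also by joining overlapping grids. We do not use its results.

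## 2 Dense Graphs

This section is devoted to the structure theorem.

**Theorem 1.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $G$ have $n\ge1/\eta$ vertices and minimum degree at least $(1-\eta)n$, and consider a drawing of $G$ with at most $(1+\eta)n$ slopes. Then, after an affine transformation, every vertex is a corner or the center of a regular $N$-gon, where $N\le(1+\varepsilon)n$. If the center is a vertex, then $N$ is even.*

We first show that the drawing is made up almost entirely of bounded grids, each lying on a conic. We then choose one grid whose surroundings have few defects at every scale, and we grow its conic one scale at a time. An additive argument finally turns the conic into a regular polygon.

Assume $\varepsilon\le\frac1{12}$. Choose a large integer $K$, then a small $\delta>0$, and then a small $\eta>0$, each in terms of the preceding constants. All constants implied by $O(\cdot)$ are absolute. Let $s$ be the number of slopes, so that $(1-\eta)n\le s\le(1+\eta)n$.

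Let $\theta_1<\dots<\theta_s$ be the angles in $[0,\pi)$ of the slopes, and extend the sequence by $\theta_{t+s}=\theta_t+\pi$. We call the integers $t$ *times*. The *height* of a point $(x,y)$ at angle $\theta$ is $y\cos\theta-x\sin\theta$. The *rank* of a vertex at time $t$ is its position in the increasing order of heights at an angle slightly smaller than $\theta_t$. A *cell* is a pair $(t,p)$ with $t\in\mathbb Z$ and $1\le p\le n$. It is *occupied* by the vertex of rank $p$ at time $t$.

The *load* $c_t(v)$ is the number of vertices $w\neq v$ such that the line $vw$ has an angle in $[\theta_t,\theta_{t+1})$ modulo $\pi$. The rank of $v$ changes by at most $c_t(v)$ from time $t$ to time $t+1$. During any $s$ consecutive times, each $w\neq v$ is counted exactly once.

Call $v$ *calm* at time $t$ if $c_t(v)=1$ and the vertex $w$ counted there is a neighbor of $v$. We then call $w$ the *partner* of $v$. In this case the edge $vw$ has angle $\theta_t$ and its line contains no third vertex. Moreover, $v$ and $w$ have consecutive ranks at time $t$, and $v$ moves to the rank of $w$.

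A cell $(t,p)$ is *regular* if every pair $(t',p')$ with $|t'-t|,|p'-p|\le3K$ is a cell with a calm occupant. A regular cell has *weight* $0$. An irregular cell $(t,p)$ occupied by $v$ has weight $1+c_{t-1}(v)+c_t(v)$.

**Lemma 2.** *Every regular cell $(t,p)$ has a* patch, *consisting of two* runs *of vertices $(u_i)_{|i|\le K}$ and $(v_j)_{|j|\le K}$, with the following properties.*

1. *The occupant of the cell is $u_0$ or $v_0$. At time $t$, the patch fills an interval of ranks containing $[p-2K,p+2K]$. The vertices $u_i$ and $v_j$ are partners at time $t+i+j$.*
2. *The patch lies on a nondegenerate conic, or else in suitable affine coordinates*

   *(a) $u_i=(i,0)$ and $v_j=(-j,1)$, or*

   *(b) $u_i=(\lambda^i,0)$ and $v_j=(0,\lambda^{-j})$, where $\lambda>0$ and $\lambda\ne1$.*

   *In cases (a) and (b), each run consists of vertices that are consecutive on their line.*

*Proof.* At each time within $3K$ of $t$, partners split the ranks near $p$ into consecutive pairs. The pairing shifts by one at the next time, because two vertices cannot be partners twice in a row. Hence each vertex in this region keeps moving in one direction, by one rank per step.

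Let the occupant and its partner have ranks $q$ and $q+1$. Let $u_i$ and $v_j$ be the vertices of ranks $q-2i$ and $q+1+2j$ at time $t$. The $u_i$ move up and the $v_j$ move down, which gives statement 1. In particular, the line $u_iv_j$ contains no third vertex, and its slope depends only on $i+j$.

Chasles's theorem (see [9]) says that if two unions of three lines meet in exactly nine points, then every cubic curve through eight of these points contains the ninth. Apply it to
$$u_iv_{j+1},\ u_{i+1}v_{j+2},\ u_{i+2}v_j\qquad\text{and}\qquad u_{i+1}v_j,\ u_{i+2}v_{j+1},\ u_iv_{j+2}.$$
These lines meet in $u_i,u_{i+1},u_{i+2},v_j,v_{j+1},v_{j+2}$ and in three distinct points at infinity. A conic together with the line at infinity is a cubic, so a conic through five of these six vertices contains the sixth. It follows by induction that a conic through $u_0,u_1,u_2,v_0,v_1$ contains the whole patch.

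Suppose that this conic is degenerate, so that the patch lies on two lines. One of them contains three of the $u_i$ and hence no $v_j$. The other therefore contains all the $v_j$ and no $u_i$.

Now use the fact that $u_{i+1}v_j$ is parallel to $u_iv_{j+1}$. If the two lines are parallel, it gives $u_{i+1}-u_i=v_j-v_{j+1}$ for all $i,j$, which is (a). Otherwise, take the lines as axes and write $u_i=(\alpha_i,0)$ and $v_j=(0,\beta_j)$. Then $\alpha_{i+1}/\alpha_i=\beta_j/\beta_{j+1}$ for all $i,j$. This common ratio is positive and different from $1$, because heights are strictly monotone along a run. This is (b).

Finally, a vertex on the segment between two members of a run has an intermediate rank. It thus belongs to the patch, and hence to that run. ∎

The *window* of radius $R$ around $(t_0,p_0)$ consists of the cells $(t,p)$ with $|t-t_0|,|p-p_0|\le R$.

**Lemma 3.** *The cells at any $s$ consecutive times have total weight $O(K^2\eta n^2)$. Moreover, there is a cell $(t_0,p_0)$ around which the window of radius $R$ has weight at most $\delta R^2$ for every $1\le R\le n$.*

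*Proof.* Consider $s$ consecutive times. Assign each of the at least $(1-\eta)n^2$ edge ends to the pair $(v,t)$, where $v$ is its vertex and $\theta_t$ its angle. Each pair receives at most two ends.

Suppose that $(v,t)$ receives an end but $v$ is not calm at time $t$. Then either $c_t(v)$ counts a non-neighbor of $v$, or $v$ has two edges $vw,vw'$ of the same slope. The first case occurs for at most $\eta n^2$ pairs. In the second case $ww'$ is a non-edge that determines $(v,t)$, so this case occurs for at most $\eta n^2/2$ pairs.

Hence at least $(1-4\eta)n^2$ pairs are calm. There are at most $5\eta n^2$ other pairs, and their total load is at most $4\eta n^2$. There are thus $O(K^2\eta n^2+Ks)$ irregular cells. Since $n\ge1/\eta$, the first statement follows.

The second statement follows from the usual covering proof of the Hardy–Littlewood maximal inequality. Suppose that each of the $sn$ cells with $1\le t\le s$ is the center of a window that violates the bound. Choosing greedily by decreasing radius, we find disjoint violating windows that cover all these cells once their radii are tripled. Their radii satisfy $\sum(6R+1)^2\ge sn$, so their total weight is at least $\delta sn/49$. They lie within $4s$ consecutive times, which contradicts the first statement for small $\eta$. ∎

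Fix such a cell $(t_0,p_0)$ and call it the *seed*. It is regular, since $\delta<1$. From now on all windows are centered at the seed.

**Lemma 4.** *Let $T\ge1$, $\rho\le200T$ and $\rho+3T\le n$. Consider the vertices whose rank is within $\rho$ of $p_0$ at some time in $[t_0-T,t_0+T]$. All but $O(\delta T)$ of them have rank within $\rho+3T$ of $p_0$ throughout this time interval.*

*Proof.* Follow an exceptional vertex forward or backward in time, until it first leaves the allowed range of ranks. Its rank changes by more than $3T$ in at most $2T$ steps. A step from a regular cell changes the rank by one. A step from an irregular cell changes it by at most the weight of that cell. So the vertex occupies cells of total weight more than $T$ in the window of radius $\rho+3T$. This window has weight $O(\delta T^2)$, and different vertices occupy different cells. ∎

Given a set $X$ of vertices, call $x\in X$ *crowded* at time $t$ if at least five members of $X$ have rank within $K$ of the rank of $x$. If the ranks of $X$ lie in an interval of length $L\ge K$, then only $O(L/K)$ members are not crowded. This is seen by cutting the interval into blocks of length $K$. If a crowded vertex occupies a regular cell, then its patch contains five members of $X$.

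**Lemma 5.** *If the patch of the seed lies on a nondegenerate conic $\gamma$, then at least $(1-\varepsilon)n$ vertices lie on $\gamma$.*

*Proof.* Every patch with five vertices on $\gamma$ lies on $\gamma$, by Lemma 2 and Bézout's theorem. Consider the following statement.

> $H(R)$: at least $R/20$ vertices on $\gamma$ have rank within $R$ of $p_0$ at time $t_0$.

The patch of the seed gives $H(K)$. We show that $H(R)$ implies $H(14R)$ when $R\ge K$ and $14R\le n$.

Put $T=2R$. By Lemma 4, there is a set $X$ of at least $R/40$ vertices on $\gamma$ whose ranks stay within $7R$ of $p_0$ during $[t_0-T,t_0+T]$. There are at least $R^2/20$ pairs $(x,t)$ with $x\in X$ and $t_0\le t<t_0+T$. The cell of $x$ is irregular for $O(\delta R^2)$ of them, and $x$ is not crowded for $O(R^2/K)$ of them.

Hence some $x\in X$ is crowded and in a regular cell at $\frac32R$ or more of these times. Its partners at these times are distinct, lie on $\gamma$, and have rank within $7R+1$ of $p_0$. By Lemma 4, all but $O(\delta R)$ of them have rank within $14R$ of $p_0$ at time $t_0$. This proves $H(14R)$.

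Iterating, we see that the set $Y$ of all vertices on $\gamma$ has size at least $n/280$. Now count the pairs $(y,t)$ with $y\in Y$ and $1\le t\le s$. The cell of $y$ is irregular for $O(K^2\eta n^2)$ of them, and $y$ is not crowded in $Y$ for $O(n^2/K)$ of them. So some $y$ is crowded and in a regular cell at $(1-O(K^2\eta+1/K))s\ge(1-\varepsilon)n$ times. Its partners at these times are distinct and lie on $\gamma$. ∎

A pair of lines is not determined by five points on one of them, so the degenerate case needs a different growth argument. We will use the progression of slopes to recover the second line.

**Lemma 6.** *The patch of the seed is not of type (a) or (b).*

*Proof.* Suppose that it is. Use the formulas of Lemma 2 to define points $u_i$ and $v_j$ for all integers $i,j$. These points need not be vertices. Let $\ell$ be the line of the $u_i$. We will show that $\ell$ contains more than $n/113$ vertices. This is impossible, because the first vertex on $\ell$ is adjacent to at most one other vertex on $\ell$.

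With $r=i+j$, the line $u_iv_j$ has direction $(r,-1)$ in case (a) and $(\lambda^r,-1)$ in case (b). These directions turn monotonically with $r$. They therefore have angles $\varphi_r$ that increase with $r$, lie in an open interval of length at most $\pi$, and satisfy $\varphi_r=\theta_{t_0+r}$ for $|r|\le2K$. At any angle between $\varphi_{r-1}$ and $\varphi_r$, the height of $v_{r-i}$ lies between those of $u_{i-1}$ and $u_i$.

Call a time $t$ *standard with index $r$* if $\theta_t=\varphi_r$ and $\{\theta_{t-1},\theta_{t+1}\}=\{\varphi_{r-1},\varphi_{r+1}\}$ modulo $\pi$. Call $u_i$ *solid* if $u_{i-1},u_i,u_{i+1}$ are vertices and no other vertex lies on the segment $u_{i-1}u_{i+1}$. Define solid $v_j$ likewise. Consider the following statement.

> $H'(w)$: there are sets $A,B$ of integers in $[-w,w]$, each omitting at most $w/50$ of these integers, such that all $u_i$ with $i\in A$ and all $v_j$ with $j\in B$ are solid and have rank within $100w$ of $p_0$ at time $t_0$.

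The patch of the seed gives $H'(K-1)$. It suffices to show that $H'(w)$ implies $H'(\lfloor3w/2\rfloor)$ when $w\ge K-1$ and $113w\le n$.

Put $T=2w$, and consider only times in $[t_0-T,t_0+T]$. By Lemma 4, we can shrink $A$ and $B$ so that each omits at most $w/40$ integers and the corresponding ranks stay within $106w$ of $p_0$.

Call $(i,t)$ *clean* if $i\in A$ and, at time $t$, the vertex $u_i$ occupies a regular cell and is crowded in $\{u_{i'}:i'\in A\}$. At each time, only $O(w/K)$ of these vertices are not crowded. Hence only $O((\delta+1/K)w^2)$ pairs $(i,t)$ with $i\in A$ are not clean.

*Step 1: clean patches.* Let $(i,t)$ be clean. The patch of $u_i$ has five vertices on $\ell$, so one of its runs lies on $\ell$. Since $u_i$ is solid, its neighbors in this run are $u_{i-1}$ and $u_{i+1}$.

These three points determine the type of the patch. In case (a), the other run is an arithmetic progression with difference $\pm(1,0)$. In case (b), it is a geometric progression about the origin with ratio $\lambda^{\pm1}$. In both cases, if the other run contains one of the points $v_j$, then it consists of consecutive points $v_j$. We draw two conclusions.

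(i) *If $\varphi_{r-1}<\theta_t\le\varphi_r$ and $r-i\in B$, then $t$ is standard with index $r$.*

Indeed, the rank of $v_{r-i}$ lies between those of $u_{i-1}$ and $u_i$, so $v_{r-i}$ belongs to the other run. The partners of $u_i$ at times $t-1,t,t+1$ are thus three consecutive points $v_j$. The middle one gives $\theta_t=\varphi_{r'}$ for some $r'$, and necessarily $r'=r$.

(ii) *If $t$ is standard with index $r$, then the partner $z$ of $u_i$ is either the solid vertex $v_{r-i}$ or, in case (a) only, the point $z_{i+r}$, where $z_c=(c,-1)$.*

Indeed, $zu_i$ has angle $\varphi_r$, and $zu_{i+1}$ and $zu_{i-1}$ have angles $\varphi_{r+1}$ and $\varphi_{r-1}$ in some order. In the order given, $z=v_{r-i}$, and this vertex is solid as the middle member of its run.

For the reverse order, write $z=(\alpha,\beta)$. In case (a) we get $\alpha+\beta r=i$ and $\alpha+\beta(r-1)=i+1$, so $z=z_{i+r}$. In case (b) we get $\alpha+\beta\lambda^{r+e}=\lambda^{i-e}$ for $e=-1,0,1$. Subtracting consecutive equations gives $\beta\lambda^{r-1}=-\lambda^i$ and $\beta\lambda^r=-\lambda^{i-1}$. Hence $\lambda^2=1$, which is false.

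*Step 2: all but $O(\delta w)$ integers $r\in[-w,w]$ are indices of standard times.* For each such $r$, at least $0.9w$ integers $i\in A$ satisfy $r-i\in B$. By (i), every nonstandard time $t$ with $\varphi_{-w}\le\theta_t\le\varphi_w$ therefore gives at least $w/2$ irregular cells in the window of radius $106w$. So there are $O(\delta w)$ such times.

At most $w+1$ standard times have index in $[0,w]$, and the same holds for $[-w,0]$. Since $T=2w$, it follows that $\theta_{t_0-T}<\varphi_{-w}$ and $\varphi_w<\theta_{t_0+T}$.

It remains to count the $r$ for which $\varphi_r$ lies strictly between $\theta_t$ and $\theta_{t+1}$ for some $t$. For such $r$, every $u_i$ with $i\in A$ and $r-i\in B$ fails to be calm at time $t$, and its load counts $v_{r-i}$. Each such $r$ thus contributes at least $0.9w$ to the weight of the window, so there are $O(\delta w)$ of them.

*Step 3: in case (a), only $O(\delta w)$ points $z_c$ with $|c|\le w/2$ are vertices.* For each such $c$, at least $w/2$ pairs $(i,j)\in A\times B$ satisfy $2i+j=c$. For each of these pairs, $u_i$ is the midpoint of $v_j$ and $z_c$. Their common line has angle $\varphi_{i+j}$, where $|i+j|\le3w/4$. If $z_c$ is a vertex, then $u_i$ is not calm at the corresponding time, and its load counts $z_c$. So each such vertex contributes at least $w/2$ to the weight of the window.

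*Step 4: growth.* Let $|j|\le3w/2$. At least $w/2-1$ integers $i$ satisfy $|2i+j|\le w/2$, and for all of them $|i|,|i+j|\le w$. By Steps 2 and 3, at least $w/3$ of them have the following properties:

- $i\in A$;
- $i+j$ is the index of a standard time $t$;
- in case (a), the point $z_{2i+j}$ is not a vertex.

If one of these pairs $(i,t)$ is clean, then by (ii) the point $v_j$ is solid and has rank within $106w+1$ of $p_0$ at time $t$. A pair $(i,t)$ arises from only one $j$, so this fails for only $O((\delta+1/K)w)$ values of $j$.

By Lemma 4, all but $O(\delta w)$ of the remaining $v_j$ have rank within $112w+1$ of $p_0$ at time $t_0$. This gives the new set $B$. Exchanging the roles of the two lines gives the new set $A$. ∎

*Proof (Theorem 1).* By Lemmas 2, 5 and 6, a set $A$ of at least $(1-\varepsilon)n$ vertices lies on a nondegenerate conic. Let $A$ contain all vertices on it.

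After an affine transformation, the conic is the unit circle, the parabola $\{(x,x^2)\}$ or the hyperbola $\{(x,1/x)\}$. Identify it with the group $\mathbb R/2\pi\mathbb Z$, $\mathbb R$ or $\mathbb R^\times$, respectively, and write this group additively. In each case, the slope of a chord $ab$ is an injective function of $a+b$.

Let $S$ be the set of sums $a+b$ over the edges $ab$ within $A$. Then $|S|\le(1+\eta)n$, and $|(a+A)\cap S|\ge|A|-\eta n$ for every $a\in A$. Comparing two translates $a+A$ and $a'+A$ gives
$$|A\cap(A+d)|\ge(1-3\varepsilon)n>|A|/2\qquad\text{for every }d\in A-A.$$

We continue as in Freiman's theorem on sets of doubling less than $\frac32$ [7]. For $d,d'\in A-A$, the sets $A+d$ and $A+d'$ intersect, so $d-d'\in A-A$. Thus $A-A$ is a finite subgroup, and $A$ lies in one of its cosets. Counting differences shows that its order $N$ is at most $|A|^2/((1-3\varepsilon)n)\le(1+4\varepsilon)n$. Of our three groups, only the circle has finite subgroups of order greater than $2$. So $A$ consists of corners of a regular $N$-gon.

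Let $\Sigma$ be the set of the $N$ slopes of its chords. The edges within $A$ use at least $(1-\varepsilon-\eta)n$ slopes from $\Sigma$, so the drawing uses at most $2\varepsilon n$ other slopes.

Consider a vertex $q$ off the circle. It has at least $(1-2\varepsilon)n$ neighbors in $A$ and at most two edges of each slope. Hence at least $n/2$ of its edges to $A$ have slopes in $\Sigma$. A line through a corner with slope in $\Sigma$ is tangent to the circle or passes through a second corner. So the involution of the circle that exchanges the two points on each line through $q$ maps at least $n/2$ corners to corners.

In the angular coordinate $\alpha$, this involution has derivative $\pm(1-|q|^2)/|e^{i\alpha}-q|^2$, with a fixed sign. If $q\ne0$, the derivative is strictly monotone on each of two half-circles. After scaling by $N/2\pi$, the graph of the involution then consists of two strictly convex or concave arcs, each inside a square of side $N$. By Jarník's theorem [11], such an arc contains $O(N^{2/3})$ points of a translate of $\mathbb Z^2$. This is a contradiction for large $n$.

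Hence $q$ is the center. Some corner is then opposite to a corner, so $N$ is even. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

## 3 Complete Multipartite Graphs and Complete Bipartite Graphs

Theorem 1 reduces the main problem to a question about sums in a cyclic group. The construction below is a variant of [4, Proposition 3].

**Theorem 7.** *There is $k_0$ such that $\mathrm{sn}(K_{k\times m})\ge km-\frac m2$ for all $k\ge k_0$ and $m\ge1$. For even $m$, equality holds and is attained by a convex drawing.*

*Proof.* Put $n=km$. For even $m$, use a regular $n$-gon, and put corners $x,y$ in the same class when $x\equiv y$ or $x+y\equiv-1\pmod{2k}$. This gives $k$ classes of size $m$. None of the $m/2$ sums congruent to $-1$ modulo $2k$ comes from an edge, so at most $n-m/2$ slopes are used.

For the lower bound, take $\eta$ from Theorem 1 with $\varepsilon=\frac1{100}$, and let $k\ge\max\{100,1/\eta\}$. Consider a drawing with $s<n$ slopes. Theorem 1 applies to it. Let $A\subseteq\mathbb Z_N$ be the set of corners that are vertices, and let $h=N-|A|$. Then $|A|\ge n-1$ and $h\le n/50$.

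Suppose that the center is a vertex and $h=0$. Opposite corners cannot be adjacent, so every class contains an even number of corners. This is impossible, since one class contains $m-1$ corners and the others contain $m$. Hence either the center is not a vertex and $N-n=h$, or it is a vertex and $N-n=h-1\ge0$. In both cases,
$$N-n\ge\max\{h-1,0\}.\tag{1}$$

Let $U$ be the set of elements of $\mathbb Z_N$ that are not the sum of the ends of an edge within $A$. Then $s\ge N-|U|$, so $U$ is nonempty. By definition,
$$\text{if }u\in U\text{ and }x,\,u-x\in A,\text{ then }x\text{ and }u-x\text{ are in the same class.}\tag{2}$$

Let $D=U-U$, and take $d=u'-u\in D$. Applying (2) twice shows that $x$ and $x+d$ are in the same class whenever $x$, $u-x$ and $x+d$ all belong to $A$. This holds for at least $|A|-2h$ elements $x$. There are at most $m|A|$ ordered pairs of elements of $A$ from the same class, so
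$$|U|\le|D|\le\frac{m|A|}{|A|-2h}\le2m.$$

Fix $u_0\in U$, and let
$$X=\{x\in A:\ u_0-x\in A,\ 2x-u_0\notin D\}.$$
Then $|X|\ge|A|-h-2|D|\ge n/2$. For $x\in X$, the sets $U-x$ and $U-(u_0-x)$ are disjoint, because $2x-u_0\notin D$. By (2), each of their $2|U|$ elements either belongs to the class of $x$ or lies outside $A$.

Summed over all $x\in X$, the number of these elements outside $A$ is at most $2h|U|\le4hm$. For some $x$, this number is therefore at most $8h/k$. Being an integer, it is at most $\max\{h-1,0\}$. By (1), we get $2|U|\le m+N-n$, and hence
$$s\ge N-|U|\ge n-\frac m2+\frac{N-n}2\ge n-\frac m2.\qquad∎$$

The proof gives a large value of $k_0$, and it leaves open the case of few classes, such as $K_{3\times m}$. For two very unequal classes, a direct argument gives the exact value.

**Theorem 8.** *If $a\ge1$ and $b\ge4a^2$, then $\mathrm{sn}(K_{a,b})=\lceil b/2\rceil+a-1$.*

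*Proof.* The upper bound is from [4], and the case $a=1$ is clear. Let $a\ge2$, and call the $a$ vertices red and the $b$ vertices blue. Suppose that a drawing has $s$ slopes with $2s\le b+2a-3$. Let $D$ be the set of the $2s$ oriented directions of these slopes. The edges leaving a red vertex use all but at most $2a-3$ elements of $D$. Also $s\ge b/2\ge2a^2$.

The sides of the convex hull of the red vertices divide the circle of slopes into at most $a$ open arcs. Within each arc, the two supporting lines of the hull pass through a fixed pair of red vertices. Some arc $I$ contains at least $2a-2$ slopes of the drawing. Let $r,r'$ be its pair, and take $rr'$ horizontal with $r$ on the left. Let $\theta<\theta'$ be the extreme angles in $(0,\pi)$ of the slopes of the drawing that lie in $I$.

For a blue vertex $p$ above $rr'$, let $\alpha(p)<\beta(p)$ be the angles of the rays $rp$ and $r'p$. The number of these vertices with $\beta(p)\le\theta'$ is at least
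$$|D\cap(0,\theta']|-(2a-3)>|D\cap(0,\theta)|.$$
The number with $\alpha(p)<\theta$ is at most $|D\cap(0,\theta)|$. So some $p$ satisfies $\theta\le\alpha(p)<\beta(p)\le\theta'$. Choose such a $p$ with $\beta(p)-\alpha(p)$ minimal.

The lines $pr$ and $pr'$ support the red hull. Hence the edges from the red vertices to $p$ have $a$ distinct directions in $[\alpha(p),\beta(p)]$. By minimality, every other blue vertex $p'$ above $rr'$ satisfies $\alpha(p')<\alpha(p)$ or $\beta(p')>\beta(p)$, and so supplies one further direction. If $b_+$ blue vertices lie above $rr'$, we thus have $|D\cap(0,\pi)|\ge a+b_+-1$.

The same argument applies below $rr'$. At most one blue vertex lies on the line $rr'$, and if there is one, it supplies both horizontal directions. Altogether $2s\ge b+2a-2$, a contradiction. ∎

## 4 Interval Graphs

The *bandwidth* of a graph is the least $b$ for which the vertices can be numbered so that the numbers of adjacent vertices differ by at most $b$. Interval, cocomparability and asteroidal-triple-free graphs have bandwidth at most $3\Delta$ (see [4]). We combine the partition into blocks from [4] with Behrend's spheres [2]. Erdős, Füredi, Pach and Ruzsa [6] used these spheres to construct point sets with no three points collinear and few difference vectors.

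**Proposition 9.** *Every graph of bandwidth at most $b$, where $b\ge2$, has slope number at most $b\cdot2^{O(\sqrt{\log b})}$.*

*Proof.* Let $d=\lceil\sqrt{\log_2b}\,\rceil+2$ and $q=\lceil(db)^{1/(d-2)}\rceil$. The points of $\{1,\dots,q\}^d$ have at most $dq^2$ different norms, so some $b$ of them, $x_0,\dots,x_{b-1}$, lie on one sphere. Place the vertex numbered $ib+j$, where $0\le j<b$, at $(i,x_j)\in\mathbb R^{d+1}$.

An edge whose ends have the same first coordinate is a chord of a sphere, so it contains no other vertex. The ends of any other edge have consecutive first coordinates, so such an edge contains no other vertex either. Up to sign, there are at most $2(2q)^d=b\cdot2^{O(\sqrt{\log b})}$ edge vectors. A generic linear projection to the plane keeps the vertices distinct and off the other edges, and it keeps parallel edges parallel. ∎

We do not decide whether $O(\Delta)$ slopes suffice for interval graphs.
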